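\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\defparproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\hfill\textbf{Parameter:} #4\\ \textbf{Input:} #2\\ \textbf{Question:} #3
\end{minipage}}\par\medskip}

\title{Compact ILPs with Upper Bounds: Short Witnesses and Range Counting}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Compact ILPs with Upper Bounds}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{integer programming, Subset Sum, witness verification, WK-hierarchy}
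\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Włodarczyk (IPEC 2025) proved that a parameterized problem can be modeled by an integer linear program (ILP) with $\poly(k)$ constraints exactly when it lies in WK[1], the class of problems with short and quickly verifiable witnesses. This theorem does not cover ILPs with upper bounds on the variables, such as binary ILPs. For those it was open whether short witnesses exist at all.

We extend the classification to ILPs with upper bounds. They capture exactly the problems, among those solvable in time $2^{\poly(k)}n^{\Oh(1)}$, whose witnesses can be verified in time $\poly(k,\log n)$ with the help of \emph{halfspace range counting} queries to a precomputed point set. If counting is replaced by emptiness testing, one obtains the problems reducible to ILPs with few variables. We also show that a solution to \textsc{Subset Sum} with target $t$ can be decoded in polynomial time from $\Oh(\log^5 t)$ bits, whatever the number of items. This gives a positive answer to the question ``Does Subset Sum admit short proofs?'' (ISAAC 2024). Finally, neither binary ILP with few constraints nor \textsc{Weighted Vertex Cover} parameterized by the vertex cover number is in WK[1], unless WK[1] = MK[2].
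\end{abstract}

\section{Introduction}

A common way to attack an NP-hard problem is to translate it into an integer linear program (ILP) and run a solver. Włodarczyk~\cite{W25} proposed to treat this translation as a form of preprocessing, and to call it successful when an instance $(I,k)$ becomes, in polynomial time, a program with $\poly(k)$ constraints. The main theorem of~\cite{W25} says when this is possible. Let $A\in\zz^{m\times n}$ have entries of absolute value at most $\Delta(A)$. Then feasibility of $(Ax\le b,\ x\in\zz^n_{\ge0})$, parameterized by $m+\log\Delta(A)$, is complete for the class WK[1] of Hermelin et al.~\cite{HKSWW}. A problem lies in WK[1] if and only if it is solvable in time $2^{\poly(k)}|I|^{\Oh(1)}$ and, after polynomial-time preprocessing, a witness can be checked in time $\poly(k,\log|I|)$.

\subparagraph*{Why do upper bounds matter?}
Most combinatorial models use binary variables. The theorem above charges each bound $x_i\le1$ as a constraint, so it does not apply to a model with many binary variables and few other constraints. Its proof relies on the fact that a feasible program has a solution with small support~\cite{ES06}, and this fails once upper bounds are free. Classifying the problems reducible to such programs is the subject of an open question in~\cite{W25}. The obstacle identified there is that these programs are not known to have short witnesses, even when the verifier gets polynomial time.

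\subparagraph*{What kind of witness?}
The obstacle is already present for a single equation. Can one certify that some subset of $n$ given numbers sums to $t$ using $\poly(\log t)$ bits? This is the title question of~\cite{W24}. That paper shows it to be equivalent to the same question for \textsc{Knapsack} and for binary ILP with few constraints, and regards a positive answer as unlikely. A constructive variant goes back to Drucker, Nederlof, and Santhanam~\cite{DNS}.

We show that the answer is positive. Our witness does not list the chosen items. It consists of a few real multipliers $\theta$, and whether an item $a$ is chosen can be read off from the numbers $\theta a$ modulo~$1$.

\subparagraph*{What kind of verifier?}
A verifier that decodes such a witness still has to add up the chosen items, and a WK[1] verifier has no time for that. It turns out that a single classic data structure operation makes up the difference: counting the points of a precomputed set that lie in a query halfspace.

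\subparagraph*{Related work.}
ILP with upper bounds is fixed-parameter tractable in $m+\Delta(A)$~\cite{EW}, and its fine-grained equivalences were studied by Rohwedder and Węgrzycki~\cite{RW}. It is WK[1]-hard~\cite{W25}. Short witnesses were known for unbounded \textsc{Subset Sum} and for \textsc{Subset Sum} in $\zz_k^k$, where solutions of small support exist~\cite{W24}.

Recently Chen, Mao, and Zhang~\cite{CMZ} and Jin and Mao~\cite{JM} solved \textsc{Subset Sum} in time almost linear in $n$ plus the largest item. The former paper also treats bounded ILP for each fixed $m$. Both build on the structure theorem of Conlon, Fox, and Pham~\cite{CFP}. The decomposition in~\cite{CMZ} sets aside a number of items that is a small power of the largest item. This is exponential in our parameter, so it does not give short witnesses. Our multipliers are also related to a theorem of Szemerédi and Vu (see~\cite{Vu}), by which a zero-sum-free subset of $\zz_p$ of size around $\sqrt p$ consists mostly of small residues after a dilation. We need a description that works for much sparser sets and recovers every sign.

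\subsection{Our contribution}

Our main result is the counterpart of the theorem from~\cite{W25} for programs with upper bounds. We write PPT for polynomial parameter transformation. The problems and protocols are defined in \Cref{sec:prelim}.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
The following conditions are equivalent for a parameterized problem $L$.
\begin{enumerate}
\item $L$ has a PPT to \textsc{Bounded ILP Feasibility} parameterized by $m+\log\Delta(A)$.
\item $L$ has a PPT to \textsc{Binary ILP Feasibility} parameterized by $m$, with all entries of $A$ and $b$ in $\{-1,0,1\}$.
\item $L$ has a PPT to \textsc{Subset Sum} parameterized by $\log t$.
\item $L$ has a PPT to \textsc{Max Feasible Subsystem} parameterized by the number of variables.
\item $L$ is solvable in time $2^{\poly(k)}|I|^{\Oh(1)}$ and has a counting protocol of complexity $\poly(k,\log|I|)$.
\end{enumerate}
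\end{restatable}

The equivalence of the first three conditions is routine, and close variants appear in~\cite{RW,W24}. The new content is their equivalence with the last two. In particular, a search over arbitrarily many binary variables under $m$ constraints with small coefficients can be replaced by a search over $\poly(m)$ bits.

The polynomials in \Cref{thm:main} have large degree. If the verifier may read the whole input, a shorter argument gives a much better bound.

\begin{restatable}{theorem}{thmShort}\label{thm:short}
There is a polynomial-time algorithm with the following property. For every yes-instance of \textsc{Subset Sum} with target $t\ge2$ there is a string of $\Oh(\log^5t)$ bits such that the algorithm, given the instance and this string, outputs a solution.
\end{restatable}

Guessing the string at random finds a solution in polynomial time with probability $2^{-\Oh(\log^5t)}$, which also settles the constructive variant. By the equivalences in~\cite{W24}, \textsc{Knapsack} and \textsc{Subset Sum} in $\zz_q$ have witnesses of length polynomial in the bit length of the numbers. We also obtain that few constraints can always be traded for few integral variables in a mixed program (MILP).

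\begin{restatable}{corollary}{corMILP}\label{cor:milp}
\textsc{Bounded ILP Feasibility} has witnesses of length $\poly(m+\log\Delta(A))$ verifiable in polynomial time. It has a PPT to \textsc{MILP Feasibility} parameterized by the number of integral variables.
\end{restatable}

A second question from~\cite{W25} asks which problems reduce to ILPs with few variables. The answer is given by a weaker type of query.

\begin{restatable}{theorem}{thmVars}\label{thm:vars}
A parameterized problem has a PPT to \textsc{ILP Feasibility} parameterized by $n+\log\Delta(A)$ if and only if it is solvable in time $2^{\poly(k)}|I|^{\Oh(1)}$ and has an emptiness protocol of complexity $\poly(k,\log|I|)$.
\end{restatable}

Thus the three kinds of compact programs correspond to three kinds of verifiers, and each row below reduces to the next.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Program & Queries of the verifier & Reference\\\hline
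few constraints, no upper bounds & none & \cite{W25}\\
few variables & halfspace emptiness & \Cref{thm:vars}\\
few constraints, upper bounds & halfspace counting & \Cref{thm:main}\\\hline
\end{tabular}
\end{center}

A third question from~\cite{W25} is whether \textsc{Weighted Vertex Cover} parameterized by the vertex cover number lies in WK[1]. A simple reduction gives a conditional negative answer. Under the same condition, the queries in \Cref{thm:main} cannot be dropped.

\begin{restatable}{theorem}{thmVC}\label{thm:vc}
\textsc{Weighted Vertex Cover / VC} and \textsc{Bounded ILP Feasibility} are \textup{MK[2]}-hard. Hence neither is in \textup{WK[1]} unless \textup{WK[1] = MK[2]}.
\end{restatable}

\subparagraph*{Organization of the paper.}
After the preliminaries, \Cref{sec:ss} reduces bounded programs to \textsc{Subset Sum}. \Cref{sec:short} proves \Cref{thm:short}. \Cref{sec:protocol}, which is independent of \Cref{sec:short}, constructs the counting protocol. \Cref{sec:back} turns protocols back into programs and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:vars}. \Cref{sec:vc} proves \Cref{thm:vc}.

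\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\ind{\cdot}$ for the indicator of a condition. Numbers are encoded in binary, and $\bin(a)$ is the vector of bits of $a$, padded to a fixed length. The size $|I|$ of an instance includes its parameter in unary. A \emph{form} is an affine function with integer coefficients.

\begin{observation}\label{obs:merge}
If forms $g_1,\dots,g_r$ have absolute value at most $V$ on $\{0,1\}^d$, then $\sum_j(V+1)^jg_j$ vanishes at exactly those points of $\{0,1\}^d$ where all $g_j$ vanish.
\end{observation}

\subparagraph*{Integer linear programming.}
We let $\Delta(A)$ be the maximum of $1$ and the absolute values of the entries of $A$. \textsc{ILP Feasibility} asks if $(Ax\le b,\ x\in\zz^n_{\ge0})$ has a solution. In \textsc{MILP Feasibility} only some designated variables have to be integral.

\defparproblem{Bounded ILP Feasibility}{$A\in\zz^{m\times n}$, $b\in\zz^m$, $u\in\zz^n_{\ge0}$}{is there $x\in\zz^n$ with $Ax\le b$ and $0\le x\le u$?}{$m+\log\Delta(A)$}

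The case $u=(1,\dots,1)$ is \textsc{Binary ILP Feasibility}.

\defparproblem{Subset Sum}{positive integers $a_1,\dots,a_n,t$}{is there $x\in\{0,1\}^n$ with $\sum_ia_ix_i=t$?}{$\log t$}

\defparproblem{Max Feasible Subsystem}{a list of forms $g_1,g_2,\dots$ in $\kappa$ variables (repetitions allowed), integer $\tau$}{is there $y\in\{0,1\}^\kappa$ with $g_j(y)\ge0$ for at least $\tau$ indices $j$?}{$\kappa$}

\begin{proposition}[\cite{EW}]\label{prop:ew}
Feasibility of $(Ax=b,\ 0\le x\le u,\ x\in\zz^n)$ can be decided in time $(2m\Delta(A))^{\Oh(m^2)}|I|^{\Oh(1)}$. If the system is feasible, then every vertex of its linear relaxation is within $\ell_1$-distance $m(2m\Delta(A)+1)^m$ of an integral solution.
\end{proposition}

\begin{proposition}[\cite{CGST}]\label{prop:cgst}
Let all subdeterminants of $A\in\zz^{m\times n}$ have absolute value at most $D$. If $Ax\le b$ has an integral solution, then every real solution is within $\ell_\infty$-distance $nD$ of an integral one.
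\end{proposition}

\subparagraph*{Reductions and classes.}
A PPT is a polynomial-time many-one reduction that increases the parameter at most polynomially. The class WK[1] consists of the problems with a PPT to \textsc{Set Cover} parameterized by the universe size. The class MK[2] consists of those with a PPT to \textsc{CNF-SAT} parameterized by the number of variables. They are consecutive levels of the hierarchy $\mathrm{MK}[1]\subseteq\mathrm{WK}[1]\subseteq\mathrm{MK}[2]\subseteq\cdots$ from~\cite{HKSWW}. The following trick is standard.

\begin{observation}\label{obs:log}
When designing a PPT from a problem solvable in time $2^{p(k)}|I|^{\Oh(1)}$, we may assume $\log|I|\le p(k)$, since all other instances can be solved in polynomial time.
\end{observation}

\subparagraph*{Protocols with range queries.}
We add one feature to the protocols of~\cite{W25}.

\begin{definition}\label{def:protocol}
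A \emph{counting protocol} for $L$ consists of two deterministic algorithms $\mathcal A$ and $\mathcal B$. On input $(I,k)$, the algorithm $\mathcal A$ computes in polynomial time a string $s$, a witness length $\omega$, and an explicitly listed set $P\subseteq\{0,1\}^d$.

The algorithm $\mathcal B$ is a RAM with logarithmic word length. It has random access to $s$ and to a witness $w\in\{0,1\}^\omega$. At any time it may write down $c\in\zz^d$ and $z\in\zz$, and it then receives the number
\[
\#(c,z)=|\{p\in P: c\cdot p\ge z\}|.
\]
Some witness must be accepted by $\mathcal B$ if $(I,k)\in L$, and none otherwise. The protocol has complexity $f$ if $\omega$, $d$, and the running time of $\mathcal B$, including the time for writing queries, are at most $f(|I|,k)$. In an \emph{emptiness protocol}, $\mathcal B$ learns only whether $\#(c,z)=0$.
\end{definition}

If $L$ has a PPT to a problem satisfying condition (5) of \Cref{thm:main}, then $L$ satisfies it too, because $\mathcal A$ can run the reduction first. The same holds for emptiness protocols.

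\section{From ILP to Subset Sum}\label{sec:ss}

\begin{lemma}\label{lem:routine}
The target problems in conditions (1), (2), (3) of \Cref{thm:main} are equivalent under PPTs.
\end{lemma}
\begin{proof}
The second problem is a special case of the first.

We reduce the first problem, with parameter $k$, to \textsc{Subset Sum}. Turn the inequalities into equations by adding slack variables, the $j$-th one bounded by $|b_j|+\Delta(A)\|u\|_1$. By \Cref{prop:ew} and \Cref{obs:log} we may assume $\log|I|\le\poly(k)$. Compute a vertex of the relaxation, rejecting if there is none. By \Cref{prop:ew} we may restrict each variable to a range of length $2^{\poly(k)}$ around this vertex, and we shift that range to start at $0$. A variable with range $\{0,\dots,v\}$ is then replaced by a weighted sum of binary variables with weights $1,2,\dots,2^{h-1},v-2^h+1$, where $h=\lfloor\log(v+1)\rfloor$.

We now have $m$ equations in binary variables, whose left-hand sides are bounded by $2^{\poly(k)}$ in absolute value. We reject if a right-hand side exceeds this bound. Otherwise we merge the equations by \Cref{obs:merge}. Substitute $1-x_i$ for each $x_i$ with a negative coefficient, and drop the variables with coefficient zero. The result is either trivial or an instance of \textsc{Subset Sum} with $\log t\le\poly(k)$.

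Finally we reduce \textsc{Subset Sum} to the second problem. Let $t$ have $k$ bits and discard the items larger than $t$. Write $a_{i,h}$ and $t_h$ for the bits of $a_i$ and $t$. For $0\le h<k$ impose
\[
\textstyle\sum_i a_{i,h}x_i+c_h=t_h+c_{h+1}+c'_{h+1},\qquad c_{h+1}=c'_{h+1}.
\]
Here $c_0=c_k=c'_k=0$, and every other $c_h$ and $c'_h$ is a sum of $n$ fresh binary variables. These $2k$ equations describe binary addition, in which no carry exceeds $n$. Each equation is written as two inequalities.
\end{proof}

\subparagraph*{The canonical solution.}
In the next two sections we consider a yes-instance of \textsc{Subset Sum} with all $a_i\le t$. Let $k$ be the least integer with $k\ge10$ and $t<2^k$. Let $x$ be the lexicographically smallest solution. Define the \emph{signed items} by
\[
b_i=a_i\ \text{ if }x_i=1,\qquad b_i=-a_i\ \text{ if }x_i=0.
\]
Our task is to describe their signs. If $\sum_{i\in S}b_i=0$, then flipping $x$ on $S$ gives another solution. So the choice of $x$ has the following consequence.

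\begin{observation}\label{obs:lex}
If $S\subseteq[n]$ is nonempty and $\sum_{i\in S}b_i=0$, then $b_{\min S}<0$.
\end{observation}

Exchange arguments for extremal solutions are known from the unbounded setting, where they bound the support~\cite{ES06,Klein}. We use them to cut $[n]$ into a few intervals without zero sums.

\begin{observation}\label{obs:cut}
Call some intervals in $[n]$ \emph{good}, including all singletons. If there are no $T$ pairwise disjoint intervals that are not good, then $[n]$ can be partitioned into fewer than $2T$ good intervals.
\end{observation}

Indeed, in a partition into the fewest good intervals, the union of two neighbors is never good.

\section{Short Witnesses}\label{sec:short}

An interval $J$ is \emph{zero-sum-free} if $\sum_{i\in S}b_i\ne0$ for all nonempty $S\subseteq J$.

\begin{lemma}\label{lem:zsf}
The set $[n]$ can be partitioned into at most $2k+1$ zero-sum-free intervals.
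\end{lemma}
\begin{proof}
Otherwise \Cref{obs:cut} gives $k+1$ disjoint intervals, numbered from left to right, that contain nonempty zero-sum sets $S_1,\dots,S_{k+1}$. Split $S_j$ into $S_j^+$ and $S_j^-$ by the sign of $b_i$. The items $a_i$ have the same sum $s_j>0$ on both parts. The sets $S_j^+$ are disjoint parts of the solution, so $\sum_js_j\le t<2^k$.

By the pigeonhole principle there are distinct $X,Y\subseteq[k+1]$ with $\sum_{j\in X}s_j=\sum_{j\in Y}s_j$. We may assume that they are disjoint and that $\min(X\cup Y)\in X$. The set $\bigcup_{j\in X}S_j^+\cup\bigcup_{j\in Y}S_j^-$ then contradicts \Cref{obs:lex}.
\end{proof}

On a zero-sum-free interval, a single multiplier predicts the signs slightly better than a coin toss. Let $q=4^k$ and $\Theta=\{0,\frac1q,\dots,\frac{q-1}q\}$. Call a probability distribution $\mu$ on $J$ \emph{smooth} if $\mu_i\le1/(32k^2)$ for all $i$.

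\begin{lemma}\label{lem:weak}
Assume $n\le2^k$. For every zero-sum-free interval $J$ and smooth distribution $\mu$ on $J$ there is $\theta\in\Theta$ with $\sum_{i\in J}\mu_i\sin(2\pi\theta b_i)\ge\frac1{2k}$.
\end{lemma}
\begin{proof}
Select each $i\in J$ independently with probability $p_i=2k\mu_i$, and let $X$ be the sum of the selected $b_i$. Since $|X|<q$ and $J$ is zero-sum-free, $q$ divides $X$ only if nothing is selected. This has probability $\prod_i(1-p_i)\le e^{-2k}<1/q$. Put
\[
F(\theta)=\mathbb E\,e^{2\pi\mathrm i\theta X}=\prod_{i\in J}(1+\zeta_i),\qquad \zeta_i=p_i\,(e^{2\pi\mathrm i\theta b_i}-1).
\]
Then $\sum_{\theta\in\Theta}F(\theta)=q\cdot\Pr[q\mid X]<1=F(0)$. Hence $F(\theta)$ has negative real part for some $\theta\in\Theta$. For this $\theta$, the imaginary part of $\sum_i\ln(1+\zeta_i)$ exceeds $\pi/2$ in absolute value.

We have $|\zeta_i|\le2p_i\le\frac12$, so the principal logarithm satisfies $|\ln(1+\zeta_i)-\zeta_i|\le|\zeta_i|^2$. By smoothness, $\sum_i|\zeta_i|^2\le16k^2\sum_i\mu_i^2\le\frac12$. Therefore
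\[
\Big|\sum_ip_i\sin(2\pi\theta b_i)\Big|=\Big|\operatorname{Im}\sum_i\zeta_i\Big|>\frac\pi2-\frac12>1.
\]
Divide by $2k$, and replace $\theta$ by $1-\theta$ if the sum is negative.
\end{proof}

We amplify this advantage by the minimax and sampling argument known from boosting and hard-core sets~\cite{Freund,GHR,Imp}.

\thmShort*
\begin{proof}
If $n>2^k$, the $\Oh(nt)$ dynamic program finds a solution in polynomial time. So let $n\le2^k$. The string describes the partition from \Cref{lem:zsf} and then $x$ on each interval $J$. If $|J|<32k^2$, it simply lists these bits of $x$.

Otherwise the smooth distributions on $J$ form a nonempty polytope. By \Cref{lem:weak} and the minimax theorem, there is a distribution $\nu$ on $\Theta$ such that $f(i)=\mathbb E_{\theta\sim\nu}\sin(2\pi\theta b_i)$ has mean at least $\frac1{2k}$ under every smooth distribution. The set $E=\{i\in J: f(i)<\frac1{2k}\}$ has fewer than $32k^2$ elements, since otherwise the uniform distribution on $E$ would be smooth.

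Sample $R=32k^3$ multipliers $\theta_1,\dots,\theta_R$ independently from $\nu$. By Hoeffding's inequality, for each $i\in J\setminus E$ the bound
\[
\frac1R\sum_{j=1}^R\sin(2\pi\theta_jb_i)\ge\frac1{4k}
\]
fails with probability at most $e^{-R/(32k^2)}=e^{-k}<1/n$. Fix a sample for which it holds for all $i\in J\setminus E$. Since the sine is odd, for these $i$ the average of $\sin(2\pi\theta_ja_i)$ is at least $\frac1{4k}$ if $x_i=1$, and at most $-\frac1{4k}$ if $x_i=0$. The algorithm finds $x_i$ by computing the sines with error at most $\frac1{8k}$.

For the interval $J$, the string contains $\theta_1,\dots,\theta_R$, the set $E$, and $x$ restricted to $E$. This takes $\Oh(k^4)$ bits, and there are $\Oh(k)$ intervals.
\end{proof}

\corMILP*
\begin{proof}
The verifier applies \Cref{lem:routine}, runs the algorithm from \Cref{thm:short} on the witness, and checks its output. For a fixed instance, this verifier can be converted in polynomial time into a circuit of NOT and AND gates whose inputs are the witness bits. Introduce a binary variable for each input and a real variable in $[0,1]$ for each gate. Impose $g=1-g'$ for a NOT gate, and $g\le g'$, $g\le g''$, $g\ge g'+g''-1$ for an AND gate. Binary inputs force every gate variable to its correct value. It remains to require that the output equals~$1$.
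\end{proof}

\section{A Counting Protocol for Subset Sum}\label{sec:protocol}

The decoder above takes a vote among many multipliers, and we do not know how to evaluate such a vote by range counting. We now give another description of $x$, which is a linear combination of simple tests. We fix
\[
\gamma=k^{-2},\quad\delta=k^{-4},\quad\eta=k^{-7},\quad\varepsilon=k^{-9},\quad N=k^{10},\quad M=k^{23},
\]
and we use $k\ge10$ without further mention. For $z\in\rr$, let $\fr z\in(-\frac12,\frac12]$ be the representative of $z$ modulo $1$, and let $\|z\|=|\fr z|$.

\subsection{Excluding short zero sums}

A set $B$ of integers of absolute value below $2^k$ is \emph{$M$-free} if no sum of at least one and at most $M$ of its elements is zero, \emph{where elements may be repeated}. To handle repetitions we need many disjoint sets with equal sums. As in the work of Erdős and Sárközy~\cite{ESar}, they come from the sunflower lemma.

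\begin{proposition}[\cite{ER}]\label{prop:sunflower}
Among more than $w!(M-1)^w$ distinct sets of size $w$ there are $M$ sets whose pairwise intersections are all equal.
\end{proposition}

\begin{lemma}\label{lem:free}
The set $[n]$ can be partitioned into fewer than $2(k+2)^3M^4$ intervals $J$ for which $\{b_i:i\in J\}$ is $M$-free.
\end{lemma}
\begin{proof}
Let $w=(k+2)M$ and $T=w^3M$. If the claim fails, \Cref{obs:cut} gives disjoint intervals $J_1,\dots,J_T$, numbered from left to right, that violate the condition. In $J_j$ choose indices $i(j,1),\dots,i(j,m_j)$, possibly with repetitions, such that $1\le m_j\le M$ and the corresponding signed items sum to zero. Order them so that $b_{i(j,1)}>0$. The vector
\[
\sigma_j=(b_{i(j,1)},\dots,b_{i(j,m_j)},0,\dots,0)\in\zz^M
\]
has coordinate sum zero. For $X\subseteq[T]$ let $\sigma(X)=\sum_{j\in X}\sigma_j$.

On sets of size $w$, the function $\sigma$ takes at most $(w2^{k+1})^M\le w^w$ values. There are $\binom Tw\ge(w^2M)^w$ such sets, so at least $(wM)^w$ of them share a value. Apply \Cref{prop:sunflower} to them and remove the common intersection. We obtain disjoint nonempty sets $X_1,\dots,X_M$ with $\sigma(X_1)=\dots=\sigma(X_M)$. Number them so that the least element $j_0$ of their union lies in $X_1$.

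Let $S=\{i(j,h): h\in[M],\ j\in X_h,\ h\le m_j\}$. We take at most one index from each interval, so the listed indices are distinct. Hence
\[
\sum_{i\in S}b_i=\sum_{h=1}^M\sigma(X_h)_h=\sum_{h=1}^M\sigma(X_1)_h=0.
\]
But $\min S=i(j_0,1)$ and $b_{i(j_0,1)}>0$, contradicting \Cref{obs:lex}.
\end{proof}

\subsection{A decision list of multipliers}

A set of positive numbers is $M$-free. We prove an approximate converse: after multiplication by a suitable real number, an $M$-free set is almost nonnegative modulo $1$. The tool is lattice duality. The dual $\Lambda^*$ of a lattice $\Lambda$ consists of the vectors in its span that have an integral inner product with every vector of $\Lambda$. Distances are Euclidean.

\begin{proposition}[\cite{Ban}]\label{prop:ban}
If a lattice $\Lambda$ of rank $d$ has no nonzero vector of length at most $s$, then every point of its span is within distance $d/s$ of $\Lambda^*$.
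\end{proposition}

We use it in the following standard way.

\begin{lemma}\label{lem:split}
For every full-rank lattice $\Lambda\subset\rr^d$ and $s>0$ there is a subspace $W$ such that every point of $W$ is within distance $s\sqrt d/2$ of $\Lambda$, and every point of $W^\perp$ is within distance $d/s$ of $\Lambda^*$.
\end{lemma}
\begin{proof}
Start with $W=\{0\}$. While some $v\in\Lambda$ has a nonzero projection onto $W^\perp$ of length at most $s$, replace $W$ by $W+\rr v$. The chosen vectors form a basis of $W$ whose Gram--Schmidt vectors have length at most $s$. Rounding coefficients one at a time, from the last basis vector to the first, gives the first claim.

As $W$ is spanned by lattice vectors, the projection of $\Lambda$ onto $W^\perp$ is a lattice spanning $W^\perp$. Its dual is $\Lambda^*\cap W^\perp$, and it has no nonzero vector of length at most $s$. The second claim follows from \Cref{prop:ban}.
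\end{proof}

A \emph{relation} among integers is a vanishing linear combination with coefficients in $\{-1,0,1\}$, not all zero. Any $2k$ integers of absolute value below $2^k$ have a relation, because their $2^{2k}$ subsets have at most $2k\cdot2^k<2^{2k}$ different sums.

\begin{lemma}\label{lem:one}
For every nonempty $M$-free set $B$ there is $\theta\in\rr$ such that $\fr{\theta b}\in[-\varepsilon,2\gamma]$ for all $b\in B$, and $\fr{\theta b^*}\ge\gamma/2$ for some $b^*\in B$.
\end{lemma}
\begin{proof}
Let $\beta=(\beta_1,\dots,\beta_d)$ list a maximal subset of $B$ without a relation, so $1\le d<2k$. By maximality, each $b\in B$ can be written as $b=\beta\cdot c(b)$ with $c(b)\in\{-1,0,1\}^d$. We take $c(\beta_j)$ to be the $j$-th unit vector. Put $q=2^kM$ and
\[
\Lambda=\{v\in\zz^d: q\mid\beta\cdot v\},\qquad\text{so that}\qquad\Lambda^*=\zz^d+\zz\cdot\beta/q.
\]
Apply \Cref{lem:split} with $s=k^{12}$. Points of $W$ are then within distance $k^{13}$ of $\Lambda$, and points of $W^\perp$ are within distance $2k^{-11}$ of $\Lambda^*$. Let $\rho=2k^{13}$, $R=k^{22}$, $\mathbf e=(1,\dots,1)$, and
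\[
Q=\rho\,\mathbf e+R\cdot\operatorname{conv}\big(\{0\}\cup\{c(b):b\in B\}\big).
\]

We claim that $Q\cap W=\emptyset$. By Carathéodory's theorem, a common point would have the form $\rho\mathbf e+\sum_b\lambda_bc(b)$, where $\lambda_b\ge0$, $\sum_b\lambda_b\le R$, and at most $d+1\le2k$ of the $\lambda_b$ are nonzero. Take $v\in\Lambda$ within distance $k^{13}$ of this point. Each entry of the integer vector $z=v-\sum_b\lfloor\lambda_b\rfloor c(b)$ differs from $\rho$ by at most $k^{13}+2k$, so it lies in $[1,2\rho]$. Thus
\[
\beta\cdot v=\sum_b\lfloor\lambda_b\rfloor b+\sum_jz_j\beta_j
\]
is a sum of at least one and at most $R+2\rho d\le M$ elements of $B$. It is divisible by $q$ and smaller than $q$ in absolute value. So it is zero, which contradicts $M$-freeness and proves the claim.

Since $Q$ is compact and convex, there is $\varphi\in W^\perp$ whose inner product with every point of $Q$ is positive. The point $\rho\mathbf e$ gives $\sum_j\varphi\cdot c(\beta_j)=\varphi\cdot\mathbf e>0$. So we can scale $\varphi$ by a positive factor to get $\max_b\varphi\cdot c(b)=\gamma$, and then $\varphi\cdot\mathbf e\le d\gamma$. The point $\rho\mathbf e+Rc(b)$ gives
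\[
\varphi\cdot c(b)>-\rho d\gamma/R\ge-4k^{-10}\ge-\varepsilon/2\qquad\text{for all }b\in B.
\]

Take $y\in\Lambda^*$ within distance $2k^{-11}$ of $\varphi$. Then $|y\cdot c(b)-\varphi\cdot c(b)|\le2k^{-11}\sqrt d\le\varepsilon/2$. Hence all the numbers $y\cdot c(b)$ lie in $[-\varepsilon,2\gamma]$, and one of them is at least $\gamma/2$. Finally, $y-\theta\beta\in\zz^d$ for some $\theta\in\frac1q\zz$. So $y\cdot c(b)\equiv\theta b\pmod1$, which means that $\fr{\theta b}=y\cdot c(b)$.
\end{proof}

This multiplier reveals the sign of every $b$ for which $\|\theta b\|$ is not tiny. We recurse on the other elements.

\begin{lemma}\label{lem:list}
For every $M$-free set $B$ there are $\theta_1,\dots,\theta_r\in\rr$, with $r<2k$, such that every $b\in B$ has a \emph{level} $j\in[r]$ satisfying
\[
\fr{\theta_jb}\in(\delta,2\gamma]\qquad\text{and}\qquad\fr{\theta_hb}\in[-\varepsilon,\delta]\ \text{ for all }h<j.
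\]
\end{lemma}
\begin{proof}
Let $B_1=B$. While $B_j\ne\emptyset$, obtain $\theta_j$ and $b_j^*$ from \Cref{lem:one} applied to $B_j$, and put $B_{j+1}=\{b\in B_j:\fr{\theta_jb}\le\delta\}$. We only have to bound the number of rounds.

Suppose that $b^*_1,\dots,b^*_{2k}$ are all defined. Take a relation among them, and let $j$ be the first index with a nonzero coefficient. For $h>j$ we have $b_h^*\in B_{j+1}$, so $\|\theta_jb^*_h\|\le\delta$. The triangle inequality gives $\gamma/2\le\|\theta_jb_j^*\|\le2k\delta$, which is false.
\end{proof}

\subsection{Linearizing the list}

By \Cref{lem:list}, the sign of $b$ is the sign of $\fr{\theta_j|b|}$ for the first $j$ where this number is not small. The condition ``all earlier numbers are small'' involves up to $2k$ multipliers, so we cannot enumerate their joint values in polynomial time. We replace it by $\Oh(1+\log n/\log k)$ hashed tests, each with $\poly(k)$ possible values.

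Let $\ell$ be the least integer with $k^\ell>n$, and define
\[
Z=\big\{(z_0,\dots,z_\ell)\in\{0,\dots,kN\}^{\ell+1}:\ \fr{z_0/N}>0\text{ and }\|z_l/N\|\le\delta/3\text{ for all }l\in[\ell]\big\}.
\]
This set depends only on $k$ and $n$. It can be listed in polynomial time, as $(kN+1)^{\ell+1}\le k^{12(\ell+1)}\le(k^2n)^{12}$.

\begin{lemma}\label{lem:linear}
For every $M$-free set $B$ with $|B|\le n$ there are matrices $C_1,\dots,C_{2r}\in\{0,\dots,N-1\}^{(\ell+1)\times k}$, with $r<2k$, such that
\[
\ind{b>0}=\sum_{j=1}^{2r}(-1)^{j+1}\,\ind{C_j\,\bin(|b|)\in Z}\qquad\text{for all }b\in B.
\]
\end{lemma}
\begin{proof}
For $\psi\in\rr$ let $\rd(\psi)$ be the vector with entries $\lfloor N2^h\psi\rfloor\bmod N$ for $0\le h<k$. Define $\widetilde\psi(b)=\rd(\psi)\cdot\bin(|b|)/N$. Then
\begin{equation}\label{eq:round}
\big\|\,\widetilde\psi(b)-\psi|b|\,\big\|\le k/N=\varepsilon.
\end{equation}
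Take $\theta_1,\dots,\theta_r$ from \Cref{lem:list}. For $0\le j\le r$, call $b\in B$ \emph{$j$-small} if $\|\theta_hb\|\le\eta$ for all $h\le j$, and \emph{$j$-finished} if its level is at most $j$.

\emph{Separating small elements from finished ones.}
Fix $j$. Let $\chi=\sum_{h\le j}\xi_h\theta_h$, where the $\xi_h$ are independent and uniform in $\{0,\dots,k-1\}$. Say that $b$ \emph{passes} $\chi$ if $\|\widetilde\chi(b)\|\le\delta/3$. A $j$-small element always passes, because $2k^2\eta+\varepsilon\le\delta/3$.

Now let $b$ have level $h\le j$, and fix all coefficients except $\xi_h$. Two different values of $\xi_h$ give values of $\chi b$ that differ, modulo $1$, by a number of absolute value in $(\delta,2k\gamma]\subset(\delta,\frac12)$. Passing requires $\|\chi b\|\le\delta/3+\varepsilon\le\delta/2$. So at most one value of $\xi_h$ lets $b$ pass, and $b$ passes with probability at most $1/k$.

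Take $\ell$ independent copies of $\chi$. Since $k^\ell>n$, there is an outcome $\chi_{j,1},\dots,\chi_{j,\ell}$ such that no $j$-finished element passes all of them. Let $H_j(b)$ indicate that $b$ passes all of them. Then $H_j(b)=1$ for $j$-small $b$, and $H_j(b)=0$ for $j$-finished $b$. In particular, $H_0=1$ and $H_r=0$ on all of $B$.

\emph{Reading the sign.}
Let $\psi_j=\theta_1+\dots+\theta_j$ and $S_j(b)=\ind{\fr{\widetilde\psi_j(b)}>0}$. We claim that
\[
H_{j-1}(b)\ne H_j(b)\quad\Longrightarrow\quad S_j(b)=\ind{b>0}.
\]
Such an element $b$ is not $(j-1)$-finished, since then both values would be $0$. It is not $j$-small, since then both would be $1$. So the numbers $\fr{\theta_hb}$ for $h\le j$ all lie in $[-\varepsilon,2\gamma]$, and one of them exceeds $\eta$. Their sum lies in $(\eta-2k\varepsilon,4k\gamma]\subset(\varepsilon,0.4]$, and therefore equals $\fr{\psi_jb}$. Thus $\fr{\psi_j|b|}$ has the sign of $b$. By~\eqref{eq:round}, so does $\fr{\widetilde\psi_j(b)}$, which proves the claim.

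\emph{Telescoping.}
By the claim,
\[
\sum_{j=1}^rS_j(b)\big(H_{j-1}(b)-H_j(b)\big)=\ind{b>0}\cdot\big(H_0(b)-H_r(b)\big)=\ind{b>0}.
\]
Each product $S_j(b)H_{j'}(b)$ equals $\ind{C\,\bin(|b|)\in Z}$, where $C$ has rows $\rd(\psi_j)$, $\rd(\chi_{j',1}),\dots,\rd(\chi_{j',\ell})$. Taking $j'=j-1$ defines $C_{2j-1}$, and taking $j'=j$ defines $C_{2j}$.
\end{proof}

\subsection{The protocol}

\begin{lemma}\label{lem:protocol}
\textsc{Subset Sum} has a counting protocol of complexity $\poly(\log t,\log n)$.
\end{lemma}
\begin{proof}
The algorithm $\mathcal A$ discards the items larger than $t$. It outputs a string encoding $n,k,t$ and the set
\[
P=\big\{\big(\bin(i),\bin(a_i),\bin(z),\bin(z')\big): i\in[n],\ z,z'\in Z\big\},
\]
which has polynomial size and dimension $\Oh(k+\log n)$.

A witness consists of a partition of $[n]$ into fewer than $2(k+2)^3M^4$ intervals and, for each interval $J$, a list of fewer than $4k$ matrices $C^J_j$ of the shape given in \Cref{lem:linear}. It has $\poly(k,\log n)$ bits, and $\mathcal B$ rejects strings of any other format. The witness defines integers
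\[
\hat x_i=\sum_j(-1)^{j+1}\ind{C^J_j\,\bin(a_i)\in Z}\qquad(i\in J).
\]
The algorithm $\mathcal B$ accepts if and only if
\begin{equation}\label{eq:accept}
\sum_i\hat x_i^2=\sum_i\hat x_i\qquad\text{and}\qquad\sum_ia_i\hat x_i=t.
\end{equation}
An integer $v$ satisfies $v^2\ge v$, with equality only for $v\in\{0,1\}$. So~\eqref{eq:accept} holds exactly when $\hat x$ is a solution. On a yes-instance, Lemmas~\ref{lem:free} and~\ref{lem:linear} provide a witness with $\hat x=x$.

It remains to compute the sums in~\eqref{eq:accept}. Expand the squares, and write each $a_i$ in binary. Each sum becomes a combination, with known coefficients, of $\poly(k)$ numbers of the form
\[
\big|\{i\in J:\ C\,\bin(a_i)\in Z,\ C'\,\bin(a_i)\in Z\}\big|,
\]
possibly with $C=C'$, and possibly with the extra condition that a given bit of $a_i$ is $1$. Such a number counts the points $p\in P$ that satisfy $i\in J$, $C\,\bin(a_i)=z$, $C'\,\bin(a_i)=z'$, and the extra condition if present. All conditions except the first are linear equations in the coordinates of $p$. \Cref{obs:merge} merges them into one equation $g(p)=0$ with coefficients of $\poly(k,\log n)$ bits.

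Let $J=\{i_1,\dots,i_2\}$. Since $1\le i\le n$, the conditions $g(p)=0$ and $i\in J$ together are equivalent to
\[
i_1\le n\cdot g(p)+i\le i_2.
\]
The middle expression is affine in $p$. So the required number is the difference of the answers to two queries.
\end{proof}

\section{From Protocols to ILPs}\label{sec:back}

We first remove the machine from the picture and keep only its queries.

\begin{lemma}\label{lem:transcript}
Let $L$ satisfy condition (5) of \Cref{thm:main}. Given $(I,k)$, one can in polynomial time either solve it or compute the set $P$ together with
\begin{itemize}
\item a CNF formula $\Phi$ on a vector $y$ of $\poly(k)$ Boolean variables, and
\item $\poly(k)$ triples $(c_j(y),z_j(y),\alpha_j(y))$ whose entries are forms with $\poly(k)$-bit coefficients, the coefficients of $\alpha_j$ lying in $\{0,\dots,|P|\}$,
\end{itemize}
such that $(I,k)\in L$ if and only if some $y$ satisfies $\Phi$ and $\#(c_j(y),z_j(y))=\alpha_j(y)$ for all $j$. If $\mathcal B$ accepts only when all answers are $0$, we may take $\alpha_j=0$.
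\end{lemma}
\begin{proof}
By \Cref{obs:log} we may assume that the protocol has complexity $\poly(k)$. Run $\mathcal A$, and pad $s$ with zeros so that its length is a power of two. A \emph{transcript} consists of a witness, a list of pairs (position, bit) recording what is read from $s$, and a list of queries $(c_j,z_j)$ with claimed answers $\alpha_j$. All numbers are written in binary with fixed length, using two's complement for $c_j$ and $z_j$. We pad the lists to a fixed length with correct dummy entries. The dummy query is $(0,1)$, with answer $0$.

A transcript has $\poly(k)$ bits. A Turing machine can check in time $\poly(k)$ that it describes an accepting run of $\mathcal B$, taking the recorded bits and answers on trust. The Cook--Levin theorem expresses this check as a CNF formula on the transcript bits and $\poly(k)$ auxiliary variables. To obtain $\Phi$, for each slot of the first list and each position $h$ of $s$, we add the clause that forbids the pair $(h,1-s_h)$ in that slot. Only the answers to the queries remain unchecked.
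\end{proof}

\subsection{Counting queries}

An \emph{equation sum} is a function on $\{0,1\}^\kappa$ given as an explicit list of terms
\[
G(y)=\sum_j\sigma_j\,\ind{g_j(y)=0},
\]
where $\sigma_j=\pm1$ and the $g_j$ are forms. The constant $1$ and each variable $y_h$ are equation sums. The sum, difference, and product of two equation sums can be computed in polynomial time, the product by \Cref{obs:merge}. The next fact is known from circuit complexity~\cite{HP}. We include the usual scaling proof (cf.~\cite{VW}).

\begin{lemma}\label{lem:thr}
Given a form $g$ in $\kappa\ge1$ variables, one can write $\ind{g\ge0}$ as an equation sum in polynomial time.
\end{lemma}
\begin{proof}
Let all coefficients of $g$ be smaller than $2^H$ in absolute value. Obtain $g_j$ by replacing each coefficient $c$, including the constant one, by $\lfloor c/2^j\rfloor$. On $\{0,1\}^\kappa$ we have $g_H\le0$ and $2g_{j+1}\le g_j\le2g_{j+1}+\kappa+1$. So $g_{j+1}\ge0$ implies $g_j\ge0$. Moreover, $g_j\ge0>g_{j+1}$ implies $g_j\le\kappa$ and $g_{j+1}\ge-\kappa$. Hence
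\[
\ind{g\ge0}=\ind{g_H=0}+\sum_{j=0}^{H-1}\sum_{v=0}^{\kappa}\sum_{v'=1}^{\kappa}\ind{g_j=v}\cdot\ind{g_{j+1}=-v'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tomfs}
A problem satisfying condition (5) of \Cref{thm:main} has a PPT to \textsc{Max Feasible Subsystem}.
\end{lemma}
\begin{proof}
Apply \Cref{lem:transcript} and consider
\[
G(y)=-\sum_{K\in\Phi}\ind{y\text{ violates }K}-\sum_j\Big(\sum_{p\in P}\ind{c_j(y)\cdot p\ge z_j(y)}-\alpha_j(y)\Big)^2.
\]
We have a yes-instance if and only if $G(y)\ge0$ for some $y$. A clause $K$ is violated when its number of true literals is zero, which is a linear equation. For fixed $p$, the inequality $c_j(y)\cdot p\ge z_j(y)$ is linear in $y$. So by \Cref{lem:thr} we can write $G$ as an equation sum in polynomial time. Let $E$ be its number of terms. Rewrite each term using
\[
\ind{g=0}=\ind{g\ge0}+\ind{g\le0}-1\qquad\text{or}\qquad-\ind{g=0}=\ind{g\ge1}+\ind{g\le-1}-1.
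\]
This gives $2E$ inequalities, of which exactly $E+G(y)$ hold at $y$. We set $\tau=E$.
\end{proof}

The last reduction exchanges few variables for few constraints. A binary variable can pick the sign of a form, so maximizing over it gives an absolute value. The main step is therefore to make the objective convex, up to a quadratic polynomial.

\begin{lemma}\label{lem:toilp}
\textsc{Max Feasible Subsystem} has a PPT to \textsc{Bounded ILP Feasibility}.
\end{lemma}
\begin{proof}
By \Cref{obs:log} we may assume $\log|I|\le\kappa$. We may also assume that $\tau$ lies between $0$ and the number of forms. Use \Cref{lem:thr} to write the number of satisfied inequalities minus $\tau$ as an equation sum $G=\sum_{j=1}^E\sigma_j\ind{g_j=0}$. Choose $H\le|I|^{\Oh(1)}$ such that all $|g_j|<2^H$ on $\{0,1\}^\kappa$.

\emph{Making the coefficients small.}
We count modulo many primes, as in~\cite{GHR}. Let $\Pi$ consist of the first $2EH+1$ primes, and put
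\[
G'(y)=\sum_{j=1}^E\sum_{p\in\Pi}\sigma_j\,\ind{p\text{ divides }g_j(y)}.
\]
A nonzero value of $g_j$ has at most $H$ prime divisors, so $G'(y)$ differs from $|\Pi|\cdot G(y)$ by at most $EH$. Hence $G(y)\ge0$ if and only if $G'(y)\ge-EH$. Let $g_{j,p}$ be $g_j$ with coefficients reduced to $\{0,\dots,p-1\}$. Then $\ind{p\text{ divides }g_j}=\sum_{v=0}^\kappa\ind{g_{j,p}=vp}$. Thus $G'$ is an equation sum of polynomial size, whose forms have coefficients and values smaller in absolute value than some $U\le|I|^{\Oh(1)}$.

\emph{Making the objective convex.}
Every integer $z$ with $|z|\le U$ satisfies
\[
2\cdot\ind{z=0}=|z+1|+|z-1|-2|z|,\qquad-|z|=\sum_{0<|v|\le U}|z-v|-z^2-U(U+1).
\]
Apply the first identity to each term of $2G'$. Then apply the second to each absolute value that occurs with a negative sign. We obtain
\[
2G'(y)=Q(y)+\sum_{e=1}^{E'}|f_e(y)|,
\]
where $Q$ is a quadratic polynomial with integer coefficients and the $f_e$ are forms. The number $E'$ and all coefficients are bounded by $|I|^{\Oh(1)}$.

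\emph{The program.}
Write $f_e(y)=\sum_{h=0}^\kappa f_{e,h}y_h$ with $y_0=1$. For $x\in\{0,1\}^{E'}$ put $v_h(x)=\sum_e(2x_e-1)f_{e,h}$. Then
\[
\sum_e|f_e(y)|=\max_x\sum_e(2x_e-1)f_e(y)=\max_x\sum_{h=0}^\kappa y_hv_h(x).
\]
So we have to decide whether $Q(y)+\sum_hy_hv_h(x)\ge-2EH$ for some binary $x$ and $y$. This inequality contains only $\Oh(\kappa^2)$ products.

Replace each product $y_hy_{h'}$ by a binary variable, using the three constraints for an AND gate. Let $V\le|I|^{\Oh(1)}$ bound all $|v_h(x)|$. Replace $y_hv_h(x)$ by an integer variable $o_h\in[-V,V]$ subject to
\[
o_h\le Vy_h,\qquad o_h\le v_h(x)+V(1-y_h).
\]
The largest feasible value of $o_h$ is $y_hv_h(x)$. After shifting each $o_h$ by $V$, we get an equivalent bounded program with $\Oh(\kappa^2)$ constraints and $\Delta(A)\le|I|^{\Oh(1)}\le2^{\Oh(\kappa)}$.
\end{proof}

\thmMain*
\begin{proof}
Conditions (1), (2), (3) are equivalent by \Cref{lem:routine}. \textsc{Subset Sum} satisfies (5) by the $\Oh(nt)$ dynamic program and \Cref{lem:protocol}, so (3) implies (5). \Cref{lem:tomfs} shows that (5) implies (4), and \Cref{lem:toilp} shows that (4) implies (1).
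\end{proof}

\subsection{Emptiness queries}

\thmVars*
\begin{proof}
For the forward direction it suffices to treat \textsc{ILP Feasibility} itself. Let $\Delta=\Delta(A)$ and $k=n+\log\Delta$, and include the inequalities $-x\le0$ among the rows. Find a real solution $x^*$, rejecting if there is none, and move the origin to $\lfloor x^*\rfloor$. By \Cref{prop:cgst}, it suffices to search the box $\|x\|_\infty\le U$ with $U=n(n\Delta)^n+1$. The box has $2^{\poly(k)}$ integer points, which gives the required algorithm.

Replace each $b_j$ by the nearest number in $[-n\Delta U-1,\,n\Delta U]$. This does not change the solutions in the box. Each row $(A_j,b_j)$ now has a two's complement encoding with $\poly(k)$ bits, and we let $P$ be the set of these encodings. The witness is an integer point $x$ of the box. For fixed $x$, the number $A_jx-b_j$ is a linear function of the encoding. So one emptiness query decides if it is at least $1$ for some row.

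Conversely, consider an emptiness protocol. Append the list $P$ to $s$. Extend the witness by a claimed answer to each query and, for each answer ``nonempty'', by a pointer to a point in the halfspace. The verifier checks these points itself. It asks only the remaining queries, and rejects unless all their halfspaces are empty. Now \Cref{lem:transcript} applies with $\alpha_j=0$. The clauses of $\Phi$, the bounds $y_h\le1$, and the conditions $c_j(y)\cdot p\le z_j(y)-1$ for all $j$ and $p\in P$ are linear inequalities. They have $\poly(k)$ variables and coefficients of $\poly(k)$ bits.
\end{proof}

\section{Weighted Vertex Cover}\label{sec:vc}

\defparproblem{Weighted Vertex Cover / VC}{graph $G$ with nonnegative integer vertex weights in unary, a budget}{does $G$ have a vertex cover whose weight is within the budget?}{vertex cover number of $G$}

Jansen and Bodlaender~\cite{JB} showed that this problem has no polynomial kernel unless NP $\subseteq$ coNP/poly. It has a PPT to \textsc{Binary ILP Feasibility} parameterized by $m+\log\Delta(A)$~\cite{W25}.

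\thmVC*
\begin{proof}
Because of the PPT just mentioned, it suffices to reduce \textsc{CNF-SAT} to the first problem. Take a formula with $\kappa$ variables, $C$ clauses, and $D$ literal occurrences. Create a vertex of weight $D+1$ for each of the $2\kappa$ literals, and join opposite literals by an edge. For each clause $l_1\vee\dots\vee l_r$ and each $j\in[r]$, create a vertex of weight $1$ adjacent to $\neg l_1,\dots,\neg l_{j-1},l_j$. The literal vertices cover all edges, so the parameter is at most $2\kappa$. Set the budget to $\kappa(D+1)+D-C$.

A cover within the budget contains exactly one literal of each variable, and we regard these literals as true. The $j$-th vertex of a clause can be left out of the cover exactly when $l_j$ is the first true literal of that clause. So we can leave out one vertex of each satisfied clause and none of an unsatisfied one. The budget can therefore be met if and only if some assignment satisfies all $C$ clauses.
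\end{proof}

\section{Conclusion}

We have characterized the problems that can be modeled by ILPs with few constraints and upper bounds, and those that can be modeled with few variables. In both cases, to prove that a compact model exists it is enough to design a verifier, which may ask range queries at no cost beyond writing them down.

The polynomials behind \Cref{thm:main} are far too large for practical use, and we have not optimized them. Can the witness length in \Cref{thm:short} be made nearly linear in $\log t$? Does \textsc{Knapsack} have witnesses of length polynomial in the logarithm of the capacity when the profits are unrestricted?

Our separation from WK[1] is conditional, and we do not know where the two classes lie above MK[2]. In particular, are counting queries stronger than emptiness queries? By Theorems~\ref{thm:main} and~\ref{thm:vars}, they have the same power exactly when bounded programs with few constraints can be rewritten as programs with few variables.

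\begin{thebibliography}{99}

\bibitem{Ban} W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.}, 296:625--635, 1993.

\bibitem{CMZ} L. Chen, Y. Mao, and G. Zhang. Subset sum and integer programming feasibility test in near-optimal time. arXiv:2610.12953, 2026.

\bibitem{CFP} D. Conlon, J. Fox, and H. T. Pham. Homogeneous structures in subset sums and non-averaging sets. arXiv:2311.01416, 2023.

\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver, and É. Tardos. Sensitivity theorems in integer linear programming. \emph{Math. Program.}, 34:251--264, 1986.

\bibitem{DNS} A. Drucker, J. Nederlof, and R. Santhanam. Exponential time paradigms through the polynomial time lens. In \emph{ESA 2016}, LIPIcs 57, 36:1--36:14.

\bibitem{ES06} F. Eisenbrand and G. Shmonin. Carathéodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34(5):564--568, 2006.

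\bibitem{EW} F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms}, 16(1):5:1--5:14, 2020.

\bibitem{ER} P. Erdős and R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{ESar} P. Erdős and A. Sárközy. Arithmetic progressions in subset sums. \emph{Discrete Math.}, 102(3):249--264, 1992.

\bibitem{Freund} Y. Freund. Boosting a weak learning algorithm by majority. \emph{Inf. Comput.}, 121(2):256--285, 1995.

\bibitem{GHR} M. Goldmann, J. Håstad, and A. Razborov. Majority gates vs.\ general weighted threshold gates. \emph{Comput. Complexity}, 2:277--300, 1992.

\bibitem{HP} K. A. Hansen and V. V. Podolskii. Exact threshold circuits. In \emph{CCC 2010}, 270--279.

\bibitem{HKSWW} D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, and X. Wu. A completeness theory for polynomial (Turing) kernelization. \emph{Algorithmica}, 71(3):702--730, 2015.

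\bibitem{Imp} R. Impagliazzo. Hard-core distributions for somewhat hard problems. In \emph{FOCS 1995}, 538--545.

\bibitem{JB} B. M. P. Jansen and H. L. Bodlaender. Vertex cover kernelization revisited. \emph{Theory Comput. Syst.}, 53(2):263--299, 2013.

\bibitem{JM} C. Jin and X. Mao. Subset sum in almost-linear time. arXiv:2610.20742, 2026.

\bibitem{Klein} K.-M. Klein. On the fine-grained complexity of the unbounded SubsetSum and the Frobenius problem. In \emph{SODA 2022}.

\bibitem{RW} L. Rohwedder and K. Węgrzycki. Fine-grained equivalence for problems related to integer linear programming. In \emph{ITCS 2025}, LIPIcs 325, 83:1--83:18.

\bibitem{VW} V. Vassilevska and R. Williams. Finding, minimizing, and counting weighted subgraphs. In \emph{STOC 2009}, 455--464.

\bibitem{Vu} V. Vu. A structural approach to subset-sum problems. arXiv:0804.3211, 2008.

\bibitem{W24} M. Włodarczyk. Does Subset Sum admit short proofs? In \emph{ISAAC 2024}, LIPIcs 322, 58:1--58:22.

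\bibitem{W25} M. Włodarczyk. Designing compact ILPs via fast witness verification. In \emph{IPEC 2025}, LIPIcs 358, 16:1--16:18.

\end{thebibliography}
\end{document}
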